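# A Parallel Local Search Method for Facility Location with Hard Capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a parallel approximation algorithm for metric facility location with *nonuniform hard* capacities. For every fixed $\varepsilon>0$, it runs in polylogarithmic depth and polynomial work, respects all capacities, and with high probability returns a solution of cost at most $5+\varepsilon$ times the optimum. As far as we know, no constant factor was previously available in polylogarithmic depth. The factor also matches the best published *sequential* guarantee.

The algorithm is a local search that performs many overlapping moves at once. The moves are selected independently against common prices on the facilities, and a damped random sample of them is executed. Capacity conflicts within the sample are repaired with nearby substitute facilities, at an expected cost of second order in the damping factor.

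## I. Introduction

Capacitated Facility Location (CFL) asks for a set of facilities to open and an assignment of clients to them. The goal is to minimize the opening costs plus the distances traveled, and each facility can be opened only once and can serve only a given number of clients. We study whether the metric version of this NP-hard problem can be approximated within a constant factor in polylogarithmic parallel time.

Most sequential algorithms for CFL rely on local search. Constant factors for uniform capacities were obtained in [1]–[3]. For nonuniform capacities, the first constant factor is due to Pál, Tardos and Wexler [4]. It was improved in [5], [6], and then to $5+\varepsilon$ by Bansal, Garg and Gupta [7], which remains the best published bound; see [8]. These methods apply *one move at a time* and guarantee only an inverse-polynomial relative improvement per move. The algorithms based on linear programming [9], [10] use the ellipsoid method and are sequential as well.

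Parallel algorithms are well developed when there are *no capacities*. Blelloch and Tangwongsan [11] asked which sequential results on facility location can be parallelized. They obtained constant factors in RNC from greedy and primal-dual methods, and pointed out the lack of techniques for parallelizing local search. Distributed and massively parallel algorithms for uncapacitated problems appear in, e.g., [12]–[14]. We are not aware of any constant-factor algorithm of polylogarithmic depth for CFL.

We obtain such an algorithm, with no loss relative to [7]. Its moves are of the multi-exchange type of [6]. The comparison with an optimal solution adapts the forest argument of [4], [6] and the use of leftover capacity in [3], [7]. What is new is how the moves are selected and executed.

*1) Selecting the moves.* We need a fractional family of profitable moves that uses no facility too often. As in parallel algorithms for positive linear programs [15], [16] and submodular maximization [17], we use exponential prices and geometrically growing weights. However, there are exponentially many moves, and the best ones change abruptly with the prices. We group the moves into polynomially many templates by guessing their large items, as in [18]. Each template responds to the prices with a random move, whose marginals are almost monotone except at polylogarithmically many times.

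*2) Executing the moves.* A move may need a large number of small facilities, and losing even one of them makes it infeasible. Sampling moves and discarding those in conflict, as in [19], [20], may therefore discard almost everything. We cancel a move only if it fails one of polylogarithmically many tests, and repair all remaining conflicts. The repair uses a random hierarchical partition of the metric. Its logarithmic distortion is paid only on conflicting requests, so it does not enter the approximation factor.

The paper thus provides:

- a $(5+\varepsilon)$-approximation for CFL in RNC, without capacity violation;
- a price-based method that selects among exponentially many moves in polylogarithmically many rounds;
- a method that executes overlapping moves simultaneously, with an arbitrarily small relative loss in their revenue and cost.

Section II states the problem. Section III presents the algorithm and the main theorem. Sections IV and V describe the selection and execution steps, and Section VI concludes. The proofs are in the appendices.

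## II. Facility Location with Hard Capacities

We are given disjoint sets $F$ of facilities and $J$ of clients, with $n=|F|+|J|$, and a metric $c$ on $F\cup J$ in which zero distances are allowed. Facility $i$ has an opening cost $f_i\ge0$ and an integer capacity $u_i$. We write $f(A)=\sum_{i\in A}f_i$, and similarly for other vectors.

An assignment $\sigma:J\to F$ is *feasible* if its loads $w_i=|\sigma^{-1}(i)|$ satisfy $w_i\le u_i$. Its open set, service cost and total cost are

$$S=\{i:w_i>0\},\qquad T=\sum_{j\in J}c(j,\sigma(j)),\qquad \Phi=f(S)+T .$$

The minimum total cost is $\Phi^\star$. Throughout, $1/\varepsilon$ is an integer and $\varepsilon\le10^{-3}$.

**Assumptions.**

A1) $1\le u_i\le|J|$ for all $i$, and $u(F)\ge|J|\ge1$.

A2) All opening costs, and all distances between distinct points, are integers in $[1,W]$, where $W=1+10n^2/\varepsilon$. Moreover, $\Phi^\star\ge n/\varepsilon$.

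Every feasible instance with a client satisfies A1 after we delete facilities of capacity zero and truncate the other capacities. A2 can be enforced by scaling.

**Lemma 1.** *Given a rational instance satisfying A1, one can compute in RNC either a feasible assignment of cost zero, or new metric costs satisfying A2 with the following property. For $1\le\vartheta\le9$, a $\vartheta$-approximation for the new costs is a $\vartheta(1+2\varepsilon)$-approximation for the original ones.*

*Proof:* See Appendix A. ∎

We use four published results.

R1) A minimum-weight perfect matching in a bipartite graph, with integer weights written in unary, can be found in RNC [21]. Replacing facilities by unit slots and adding dummy clients, this gives an assignment of minimum service cost for any given capacities.

R2) In a bipartite graph with nonnegative weights, the maximum weight of a matching that uses only a subset $Z$ of one side is a submodular function of $Z$ [22].

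R3) Under A2, one can sample in RNC a sequence of $\Lambda=O(\log W)$ nested partitions of $F$, from singletons up to $\{F\}$, with the following property [23], [24]. If $U(s,t)$ is the smallest cluster containing $s$ and $t$, then $\mathbb E\operatorname{diam}U(s,t)\le\psi\,c(s,t)$, for an integer $\psi=O(\log n)$.

R4) Two nonincreasing functions of independent Bernoulli variables have nonnegative covariance [25].

We call a randomized parallel computation *fast* if it has depth $\operatorname{poly}(\log n,1/\varepsilon)$ and work $n^{O(1/\varepsilon)}$.

## III. A Parallel Local Search Method

Fix a feasible assignment $\sigma$ whose service cost is minimum among the feasible assignments into its open set $S$.

We separate the used and unused capacity of each facility. Each $s\in S$ has an *old copy*, which holds $w_s$ clients. Each facility $t$ with $r_t=u_t-w_t\ge1$ has a *new copy* of capacity $r_t$. We write $S$ and $N$ for the sets of old and new copies, and $I$ for their disjoint union. Distances between copies are those between their facilities.

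Emptying an old copy $s$ earns $f_s$. Using a new copy $t$ is charged $f_t$, even if the facility is already open. With this accounting, one move may empty the old copy of a facility while another uses its new copy.

Extra capacity can also reduce the service cost. For $a\in\mathbb Z_+^N$, extended by zero to $F$, define the *gain*

$$G(a)=T-\min\{\text{service cost of an assignment with loads at most }w+a\}.$$

**Lemma 2.** *$G$ is nondecreasing, $G(0)=0$, and $G\le T$. For every $x\in\mathbb Z_+^N$, the increment $G(a+x)-G(a)$ is nonincreasing in $a$.*

*Proof:* See Appendix A. ∎

The parameters of the method are

$$h=\frac1\varepsilon+2,\qquad \lambda=1-5\varepsilon,\qquad L=\lceil\log_2(nW)\rceil+2,$$

$$Q=(1+\lfloor\log_2W\rfloor)^2,\qquad \delta=\frac{\varepsilon}{L\,(h+6\Lambda Q+\psi+4)} .\tag{1}$$

**Definition 1 (Exchange).** An *exchange* $e$ consists of sets $A\subseteq S$ and $B_0\subseteq B\subseteq N$ with $|B_0|\le h$, a flow $y\in\mathbb Z_+^{A\times B}$, and a *reserve* $x\in\mathbb Z_+^N$ supported on $B_0$, such that:

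i) $y(s,B)=w_s$ for $s\in A$, and $y(A,t)+x_t\le r_t$ for $t\in B$;

ii) if $B\ne B_0$, all flow entering $B\setminus B_0$ comes from one specified copy $q\in A$, called the *hub*.

The copies in $B_0$ are *named*. The cost of $e$ is

$$\kappa(e)=f(B)+\sum_{s,t}y(s,t)\,c(s,t).$$

An exchange thus empties $A$, moves its clients to $B$, and leaves capacity $x$ available for reassignments.

We work with lists $\mathcal E$ of exchanges with weights $z_e\in(0,1]$. Equal exchanges may occur as different entries. A *sample* $X$ of $\mathcal E$ contains each entry independently with probability $\delta z_e$. Writing $x(X)=\sum_{e\in X}x_e$, we define the revenue and the cost of the list as

$$R=\delta\sum_ez_ef(A_e)+\mathbb E\,G(x(X)),\qquad C=\delta\sum_ez_e\kappa(e).\tag{2}$$

The method alternates between selecting a list and executing a sample of it.

> **Algorithm 1: Parallel local search for CFL**
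>
> **Data:** any feasible $\sigma$, and $\bar\nu=\lceil4\ln(nW)/(\delta\varepsilon^2)\rceil$. Set $\nu=0$.
>
> (S.1): Replace $\sigma$ by a feasible assignment of minimum service cost into its open set. If $\nu=\bar\nu$, return $\sigma$.
>
> (S.2): Compute a list $\mathcal E$ by Algorithm 2.
>
> (S.3): Make $\lceil4\ln(2n\bar\nu)/(\delta\varepsilon^2)\rceil$ independent parallel runs of Algorithm 3 on $\mathcal E$. Keep the cheapest feasible assignment among $\sigma$ and their outputs.
>
> (S.4): Increase $\nu$ by one and return to (S.1).

**Theorem 1.** *After the scaling of Lemma 1, Algorithm 1 has depth $\operatorname{poly}(\log n,1/\varepsilon)$ and work $n^{O(1/\varepsilon)}$. It returns a feasible assignment whose original cost is at most $5+1300\varepsilon$ times the original optimum, with probability at least $1-1/n$.*

*Consequently, for every fixed $\varepsilon'>0$, metric CFL with nonuniform hard capacities has a $(5+\varepsilon')$-approximation in RNC.*

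*Proof:* See Appendix E. ∎

**Remark 1 (On the damping factor).** The parameter $\delta$ acts as a step-size. The revenue and cost of a sample are of first order in $\delta$, whereas a conflict needs two sampled exchanges and is of second order. An inverse-polylogarithmic value of $\delta$ is small enough to make conflicts negligible, and large enough for polylogarithmically many iterations to suffice.

**Remark 2 (On demands).** Theorem 1 also covers splittable integer demands of polynomial size, by replacing each client with co-located unit clients.

## IV. Price-Based Selection of Exchanges

Step (S.2) distributes the search among templates. These interact only through prices $\pi_i\ge1$ on the copies and through the gain that remains available.

### A. Templates

A *template* $\tau$ specifies:

- sets $A_0\subseteq S$ and $B_0\subseteq N$ of size at most $h$, not both empty;
- a flow $y^0\in\{0,\dots,n\}^{A_0\times B_0}$ with at most $2h$ nonzero entries;
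- volumes $v^-,v^+\in\{0,\dots,n\}$, a copy $p\in B_0$ if $v^->0$, and a copy $q\in A_0$ if $v^+>0$;
- a cap $K\in\{0,\dots,\Phi\}$ and a promised gain $\beta\in\{0,\dots,T\}$.

We require

$$y^0(s,B_0)+v^+\mathbf 1[s=q]=w_s\quad(s\in A_0),$$

$$x_t:=r_t-y^0(A_0,t)-v^-\mathbf 1[t=p]\ge0\quad(t\in B_0),$$

and set $x_t=0$ outside $B_0$. The number of templates is $M=n^{O(1/\varepsilon)}$.

Completing a template to an exchange involves two knapsack problems. Further old copies may send at most $v^-$ clients to $p$, and further new copies must receive exactly $v^+$ clients from $q$.

### B. Randomized responses

Both problems are handled by the following *threshold sampler*. Its input is an integer volume $v\le n$ and at most $n$ items, with sizes $d_i\in\{1,\dots,n\}$ and ranks in $\mathbb Z\cup\{\infty\}$. Its output is an integer vector $0\le\xi\le d$.

If $v=0$, it returns $\xi=0$. If the items of finite rank have total size less than $v$, it takes all of them in full, and its *state* is "short".

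Otherwise, let $j$ be the smallest rank such that the items of rank at most $j$ have total size at least $v$. Take the items of rank less than $j$ in full, and let $v'\ge1$ be the remaining volume. Let $m\ge v'$ be the total size of the items of rank $j$. Place these items as consecutive blocks on a cycle of $m$ unit cells. Choose an arc of $v'$ cells with a uniformly random starting cell, and let $\xi_i$ be the number of cells of item $i$ in the arc. All other items get $\xi_i=0$. The state is

$$\bigl(j,\ \lfloor\log_2v'\rfloor,\ \lfloor\log_2(m/v')\rfloor\bigr).$$

**Lemma 3.** *The threshold sampler has the following properties.*

*(a) The vector $\mathbb E\xi$ fills the volume greedily in order of rank. In each outcome, at most two items have $0<\xi_i<d_i$.*

*(b) Suppose that the sizes and the volume are fixed, that ranks never decrease over time, and that finite ranks take at most $k\ge1$ values. Then the state changes $O(k\log n)$ times. While the state is unchanged, $\Pr[\xi_i>0]$ is at most four times its value at any earlier time.*

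*Proof:* See Appendix A. ∎

At prices $\pi$, a template runs two independent samplers, skipping any whose volume is zero.

The *closing sampler* has volume $v^-$ and items $s\in S\setminus A_0$ of size $w_s$. Put

$$\mu_s=\lambda f_s-w_sc(s,p)-\pi_s .$$

The rank of $s$ is $-\lfloor\log_{1+\varepsilon}(\mu_s/w_s)\rfloor$ if $f_s\le K$ and $\mu_s\ge1$, and is $\infty$ otherwise.

The *opening sampler* has volume $v^+$ and items $t\in N\setminus B_0$ of size $r_t$. Put

$$b_t=c(q,t)+(f_t+\pi_t)/r_t .$$

The rank of $t$ is $\lfloor\log_{1+\varepsilon}b_t\rfloor$ if $f_t+\pi_t\le K$, and is $\infty$ otherwise.

All ranks are nondecreasing in the prices, and the finite ones take $O(\varepsilon^{-1}\log W)$ values.

If the opening sampler is not short, the *response* of the template is the random exchange with

$$A=A_0\cup\{s:\xi_s=w_s\},\qquad B=B_0\cup\{t:\xi_t>0\}.$$

Its reserve is $x$. Its flow extends $y^0$ by $y(s,p)=w_s$ for $s\in A\setminus A_0$ and $y(q,t)=\xi_t$ for $t\in B\setminus B_0$. Its *footprint* is

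$$D=A_0\cup B_0\cup\{i:\xi_i>0\}\supseteq A\cup B .$$

A response has at most $n^4$ outcomes, so they can be listed explicitly.

### C. Price and weight updates

Let $\ell_i$ be the total weight of the entries listed so far whose footprint contains $i$. A *phase* of a template is a maximal run of rounds in which the states of its samplers stay unchanged. Set $z_0=\varepsilon^3/M$ and $\eta=\varepsilon/L$.

> **Algorithm 2: Selection step**
>
> **Data:** $\sigma$. Initially $\mathcal E$ is empty and all templates are active.
>
> (S.2a): If no template is active, return $\mathcal E$. Otherwise set $\pi_i=2^{\lfloor\ell_i\rfloor}$ for all $i\in I$.
>
> (S.2b): Let $g(x)=\mathbb E[G(x(X)+x)-G(x(X))]$, where $X$ is a sample of the current list. For each active template, with reserve $x$, compute by sampling an estimate $\hat g\ge0$ with $g(x)-1\le\hat g\le g(x)$.
>
> (S.2c): A template stays active if its opening sampler is not short, if $\hat g\ge\beta$, and if its response satisfies
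> $$\mathbb E\bigl[\lambda(f(A)+\beta)-\kappa-\pi(D)\bigr]\ge0.\tag{3}$$
> All other templates are retired permanently.
>
> (S.2d): Give each active template a weight equal to $z_0$ plus $\eta$ times the total weight it received earlier in its current phase. Append the outcomes of its response to $\mathcal E$, dividing this weight according to their probabilities.
>
> (S.2e): Update $\ell$ and return to (S.2a).

**Proposition 1.** *Under A1–A2, the following hold.*

*(a) Algorithm 2 stops after $O(\varepsilon^{-3}\log^4W)$ rounds. All weights are at most $1$, and $\sum_{e:\,i\in A_e\cup B_e}z_e\le L$ for every $i\in I$.*

*If the estimates in (S.2b) have the stated accuracy, then also:*

*(b) $(1+\varepsilon)C\le(1-3\varepsilon)R+\delta\varepsilon^3\Phi$;*

*(c) $\Phi-5\Phi^\star\le96\,\varepsilon\Phi+83R/\delta$.*

*Proof:* See Appendix B. ∎

Part (b) says that the list is profitable, up to a small error. Part (c) says that its revenue is large unless $\sigma$ is already close to a 5-approximation.

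## V. Simultaneous Execution of Exchanges

The *class* of a new copy $t$ is the pair $(\lfloor\log_2r_t\rfloor,\lfloor\log_2f_t\rfloor)$. There are at most $Q$ classes. Any two copies in the class of $t$ have total capacity at least $r_t$ and total opening cost at most $4f_t$.

Given the partitions of R3, a *pool* of a cluster is a nonempty set consisting of all new copies of one class in that cluster. Given a sample $X$, a *request* is a pair $(e,t)$ with $e\in X$ and $t\in B_e$. If $t$ is not named in $e$, the *level* of the request is the lowest level at which $t$ and the hub $q_e$ share a cluster.

> **Algorithm 3: Execution step**
>
> **Data:** $\sigma$ and $\mathcal E$.
>
> (S.3a): Draw a sample $X$ and, independently, the partitions of R3.
>
> (S.3b): Cancel $e\in X$ if another entry of $X$ requests one of its named copies. Also cancel $e$ if it has a hub and, for some pool $P$ of a cluster containing that hub, the other entries of $X$ make more than $|P|/6$ requests in $P$. Let $X'$ be the set of surviving entries.
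>
> (S.3c): If several survivors request a copy, award it to one request of lowest level. The other requests of survivors for this copy *lose*.
>
> (S.3d): Process the levels from the bottom up. Give each losing request $(e,t)$ two *substitutes* from the pool of $U(q_e,t)$ that contains $t$. Substitutes must be distinct, and must not be requested by any entry of $X$.
>
> (S.3e): Compute an assignment attaining $G(x(X'))$. At each facility $i$, place at most $w_i$ of its clients on the old copy and at most $x(X')_i$ on the new copy. For each $s\in\bigcup_{e\in X'}A_e$, choose one survivor with $s\in A_e$, and move the clients of the old copy $s$ according to $y_e(s,\cdot)$. Redirect the flow of each losing request to its substitutes.

**Proposition 2.** *Let $\mathcal E$ satisfy the weight bounds of Proposition 1(a). Then Algorithm 3 is well defined, and it returns a feasible assignment whose cost $\Phi'$ satisfies*

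$$\mathbb E\,\Phi'\le\Phi-(1-2\varepsilon)R+(1+\varepsilon)C .$$

*Proof:* See Appendix D. ∎

**Remark 3 (On the cancellation rule).** An exchange undergoes at most $h+\Lambda Q$ tests, however many facilities it opens. Its own requests are not counted against it, so it may use an entire pool. The tests ensure that as soon as two surviving hubs share a cluster, every pool of that cluster is mostly unused.

## VI. Conclusions

Metric facility location with nonuniform hard capacities has a $(5+\varepsilon)$-approximation in RNC. The local search behind this result needs only polylogarithmically many iterations, because many exchanges can be selected through prices and executed together. The algorithm is randomized, and its work is $n^{O(1/\varepsilon)}$. We leave open whether it can be made deterministic, whether the work can be made polynomial in $1/\varepsilon$, and whether the result extends to demands written in binary.

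## Appendix A: Proofs of Lemmas 1–3

*Lemma 1.* Let $\Gamma$ be the smallest number such that some feasible assignment uses only opening costs and distances at most $\Gamma$. It is found by testing all input values in parallel with R1. The cost of an assignment has at most $n$ terms, so $\Gamma\le\Phi^\star\le n\Gamma$. If $\Gamma=0$, we are done.

Otherwise put $\omega=\varepsilon\Gamma/n$. Replace each opening cost, and each distance between distinct points, by its image under

$$v\mapsto1+\lceil\min\{v,10n\Gamma\}/\omega\rceil .$$

This map is nondecreasing and subadditive, so the triangle inequality is preserved. Its values lie in $[1,W]$. The old cost $\Phi$ and new cost $\tilde\Phi$ of any feasible assignment satisfy

$$\min\{\Phi,10n\Gamma\}\le\omega\tilde\Phi\le\Phi+2\varepsilon\Gamma .$$

Hence $\tilde\Phi\ge\Gamma/\omega=n/\varepsilon$, which gives A2. A $\vartheta$-approximation for the new costs satisfies

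$$\min\{\Phi,10n\Gamma\}\le\vartheta(1+2\varepsilon)\Phi^\star<10n\Gamma ,$$

so the minimum equals $\Phi$. ∎

*Lemma 2.* Monotonicity and $G\le T$ are immediate, and $G(0)=0$ follows from the choice of $\sigma$.

Give facility $i$ exactly $w_i+a_i$ slots, and join client $j$ to each of them with weight $W+1-c(j,i)>0$. There are at least $|J|$ slots, so a maximum-weight matching covers all clients. Its weight is therefore $G(a)$ plus a constant. By R2, the value of adding a fixed set of fresh slots is nonincreasing in $a$. ∎

*Lemma 3.* (a) An item of rank $j$ has $\mathbb E\xi_i=d_iv'/m$, which gives the first claim. An item that is taken only in part contains an end cell of the arc, which gives the second.

(b) The case $v=0$ is trivial. A short sampler stays short, and its set of chosen items only shrinks.

Before the sampler becomes short, $j$ is nondecreasing. While $j$ is fixed, the set of items of rank less than $j$ shrinks, and so does the set of items of rank at most $j$. Thus $v'$ is nondecreasing and $m-v'$ is nonincreasing, so $m/v'$ is nonincreasing. Since $1\le v'\le n$ and $1\le m/v'\le n^2$, there are $O(\log n)$ state changes for each $j$.

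Now compare two times with the same state, and mark the later quantities with a bar. Consider an item that can be chosen at the later time. If its earlier rank was less than $j$, its earlier probability was $1$. Otherwise it has rank $j$ at both times, and

$$\Pr[\xi_i>0]=\min\{1,(d_i+v'-1)/m\}.$$

Equality of the states gives $v'\le\bar v'\le2v'-1$ and $\bar m/\bar v'\ge m/(2v')$. Hence $\bar m\ge m/2$ and $d_i+\bar v'-1\le2(d_i+v'-1)$. The probability grows by a factor of at most four. ∎

## Appendix B: Proof of Proposition 1

**(a)** We show by induction that $\ell_i\le L$, and that the increase $\Delta_i$ of $\ell_i$ in one round is at most $1$.

By Lemma 3(b), the probability that $i$ lies in the footprint of a template is at most four times its value in any earlier round of the same phase. The rule in (S.2d) therefore gives

$$\Delta_i\le Mz_0+4\eta\ell_i\le\varepsilon^3+4\varepsilon\le1 .$$

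Suppose that $\Delta_i>0$, so that $i$ lies in the footprint of an active template with positive probability. If $i\in A_0\cup B_0$, then (3) gives $\pi_i\le f(S)+T=\Phi$. Otherwise $i$ has finite rank, and $\pi_i\le K\le\Phi$. Since $\Phi\le nW$, we have $\ell_i<\log_2(nW)+1$ before the round. Thus $\ell_i\le L$ after it.

Every template has some $i\in A_0\cup B_0$, so its weight in a round is at most $\Delta_i\le1$. Its successive weights within a phase are $z_0,z_0(1+\eta),z_0(1+\eta)^2,\dots$. A phase therefore lasts $O(\eta^{-1}\log(1/z_0))=O(\varepsilon^{-2}\log^2W)$ rounds. By Lemma 3(b), a template has $O(\varepsilon^{-1}\log^2W)$ phases. This proves (a).

**(b)** Let $\beta_e$ be the promised gain of the template that produced entry $e$, and put

$$V=\sum_ez_e\bigl(f(A_e)+\beta_e\bigr).$$

Summing (3) with the weights of (S.2d) gives $C\le\lambda\delta V$.

Order the entries by round, and let $X_{<e}$ be the part of the sample that precedes $e$. Define

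$$Y_e=G(x(X_{<e})+x_e)-G(x(X_{<e}))\ge0 .$$

Telescoping and independence give

$$\mathbb E\,G(x(X))=\delta\sum_ez_e\,\mathbb EY_e .\tag{4}$$

Suppose that the template of $e$ also stays active in the round after the one that produced $e$. In that round $g(x_e)\ge\beta_e$, and the current list contains all predecessors of $e$. By Lemma 2, $\mathbb EY_e\ge\beta_e$.

This covers all entries of a template $\tau$ except those of its last active round. Their weight is at most $z_0+\eta Z_\tau$, where $Z_\tau$ is the total weight of $\tau$. Since $\eta\le\varepsilon$ and $\sum_\tau\beta_\tau z_0\le\varepsilon^3\Phi$, we obtain

$$(1-\varepsilon)\,\delta V\le R+\delta\varepsilon^3\Phi .\tag{5}$$

Part (b) follows from $C\le\lambda\delta V$, from (5), and from $(1+\varepsilon)\lambda\le(1-3\varepsilon)(1-\varepsilon)$.

**(c)** We first bound the final prices, which we denote by $\pi$ from now on. Since $2^\Delta\le1+\Delta$ on $[0,1]$, one round increases $\sum_i2^{\ell_i}$ by at most $2\sum_i\Delta_i2^{\lfloor\ell_i\rfloor}$. By (3), these increases sum to at most $2V$. Initially the sum is $|I|\le2n\le2\varepsilon\Phi$, by A2. Hence

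$$\pi(I)\le2\varepsilon\Phi+2V .\tag{6}$$

Next we compare with exchanges derived from an optimal solution. Call an exchange *simple* if it has a distinguished $q\in A$, a distinguished $p\in B$, or both, such that:

- $y(s,t)>0$ implies $s=q$ or $t=p$;
- $x_t=r_t-y(A,t)$ for every $t\in B$;
- every $t\in B\setminus\{p\}$ receives positive flow, and at most one such $t$ has $x_t>0$.

The next lemma is proved in Appendix C.

**Lemma 4.** *For any random vector $a\in\mathbb Z_+^N$, there exist $\rho\in\mathbb R_+^N$ and a list $\mathcal R$ of simple exchanges such that:*

*(i) $\rho^Tr\le T$, and $\rho^Tx\le\mathbb E[G(a+x)-G(a)]$ for all integer vectors $0\le x\le r$;*

*(ii) each old copy occurs in at most one member of $\mathcal R$, and each new copy in at most five;*

*(iii) $\sum_{e\in\mathcal R}\bigl(f(A_e)+\rho^Tx_e-\kappa(e)\bigr)\ge\Phi-5\Phi^\star-3\,\mathbb EG(a)$.*

Apply the lemma with $a=x(X)$, where $X$ is a sample of the final list. For $e\in\mathcal R$ put $\phi_e=f(A_e)+\rho^Tx_e\le\Phi$. We claim that

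$$(1-11\varepsilon)\,\phi_e\le\kappa(e)+4\pi(A_e\cup B_e).\tag{7}$$

Suppose that (7) fails for some $e$, and drop the subscript $e$. We construct a template that is never retired, contradicting (a).

*The template.* Let $K=\lfloor\varepsilon\phi\rfloor$ and $\beta=\max\{0,\lfloor\rho^Tx\rfloor-1\}$. Let $A_0$ consist of $q$ and all $s\in A$ with $f_s>K$. Let $B_0$ consist of $p$ and all $t\in B$ with $x_t>0$ or $f_t+\pi_t>K$. If $p$ or $q$ is absent, it is omitted.

An integer larger than $K$ is larger than $\varepsilon\phi$. Moreover $f(A)\le\phi$ and $\kappa+\pi(B)<\phi$. Hence $|A_0|,|B_0|\le h$.

Let $y^0$ be the restriction of $y$ to $A_0\times B_0$. It has at most $2h$ nonzero entries, because $e$ is simple. Put $v^-=w(A\setminus A_0)$ and $v^+=r(B\setminus B_0)$. The copies in $A\setminus A_0$ send all their flow to $p$, and those in $B\setminus B_0$ are filled completely by $q$. These data therefore form a template, and its reserve is $x$.

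*The first two tests.* Consider any round, with prices $\pi'\le\pi$. By Lemma 2 and (i), in that round $g(x)\ge\rho^Tx$, so $\hat g\ge\beta$. The copies in $B\setminus B_0$ have finite rank and total size $v^+$, so the opening sampler is not short.

*The test (3).* Compute $\mu_s$ and $b_t$ at the prices $\pi'$. The closing sampler contributes

$$\sum_{\xi_s=w_s}\mu_s-\sum_{0<\xi_s<w_s}\pi'_s\ \ge\ \sum_s\xi_s\mu_s/w_s-2K$$

to the expression in (3). Here we used Lemma 3(a) and $\mu_s+\pi'_s\le f_s\le K$.

The vector $\mathbb E\xi$ is an optimal fractional packing for the rounded unit values $(1+\varepsilon)^{-\mathrm{rank}}$. Compare it with the members of $A\setminus A_0$ that have $\mu_s\ge1$, all of which have finite rank. The expected contribution is at least

$$\frac1{1+\varepsilon}\sum_{s\in A\setminus A_0,\ \mu_s\ge1}\mu_s-2K\ \ge\sum_{s\in A\setminus A_0}(\mu_s-1-\varepsilon f_s)-2K .$$

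Similarly, the opening sampler is charged

$$\sum_{\xi_t>0}\bigl(f_t+\pi'_t+\xi_tc(q,t)\bigr)\le\sum_t\xi_tb_t+2K .$$

By greedy optimality for the rounded unit charges, its expectation is at most $(1+\varepsilon)\sum_{t\in B\setminus B_0}r_tb_t+2K$. Note that $\sum_{t\in B\setminus B_0}r_tb_t\le\kappa+\pi(B)<\phi$.

Adding the terms of $A_0$ and $B_0$, the left side of (3) is at least

$$\lambda(f(A)+\beta)-\kappa-\pi(A\cup B)-|A|-2\varepsilon\phi-4K .$$

We have $f(A)+\beta\ge\phi-2$, $K\le\varepsilon\phi$ and $|A|+2\le3\pi(A\cup B)$. The last expression is thus at least $(1-11\varepsilon)\phi-\kappa-4\pi(A\cup B)$, which is positive. The template passes all tests in every round, and this contradiction proves (7).

*Summation.* By (i) and (ii), $\sum_{e\in\mathcal R}\phi_e\le f(S)+5T\le5\Phi$. Summing (7) and using (ii), (iii) and (6), we get

$$\Phi-5\Phi^\star-3\,\mathbb EG(x(X))\le55\varepsilon\Phi+20\pi(I)\le95\varepsilon\Phi+40V .$$

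Finally, $\mathbb EG(x(X))\le R\le R/\delta$, and (5) gives $V\le2R/\delta+2\varepsilon^3\Phi$. This proves (c). ∎

## Appendix C: Proof of Lemma 4

Let $\sigma^\star$ be an optimal assignment, with loads $w^\star$, open set $O$ and service cost $T^\star$. Steps 1 and 3 follow the approach of [4], [6], [7].

*Step 1: Paths.* For every client $j$, draw an arc from $\sigma(j)$ to $\sigma^\star(j)$. Decompose the arcs into cycles and paths, with $(w_i-w_i^\star)_+$ paths starting at $i$ and $(w_i^\star-w_i)_+$ ending at $i$. *Switching* a path or cycle means reassigning its clients as in $\sigma^\star$. Switching all of them saves $T-T^\star$.

Switching one cycle, or one path that ends in $S$, gives a feasible assignment into $S$. By the choice of $\sigma$, its saving is at most zero. The paths that end in $O\setminus S$ therefore save at least $T-T^\star$ together. Switching all of these raises no load in $S$. Hence, if $r'$ agrees with $r$ on $O\setminus S$ and is zero elsewhere,

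$$G(r')\ge T-T^\star .\tag{8}$$

Exactly $w_s$ paths start at each $s\in S\setminus O$, and at most $r_t$ end at each $t\in O$. Shortcutting the paths that start in $S\setminus O$ gives an integer flow $\bar y$ from $S\setminus O$ to $O$ with

$$\bar y(s,O)=w_s,\qquad\bar y(S\setminus O,t)\le r_t,\qquad\sum_s\gamma_s\le T+T^\star ,$$

where $\gamma_s=\sum_t\bar y(s,t)c(s,t)$. While the support of $\bar y$ has a cycle, push flow around it, in a direction that does not increase the cost, until an edge disappears. We may thus assume that the support is a forest. Root each tree at a vertex of $O$.

*Step 2: The vector $\rho$.* Enumerate $O\setminus S$ as $t_1,t_2,\dots$. Let $a^j$ be $a$ with $r_{t_i}$ added in coordinate $t_i$ for every $i\le j$. Put

$$\rho_{t_j}=\mathbb E[G(a^j)-G(a^{j-1})]/r_{t_j},$$

and let $\rho$ vanish elsewhere.

Given an integer vector $0\le x\le r$, add its coordinates $x_{t_1},x_{t_2},\dots$ to $a$ in this order. By Lemma 2, the $j$-th increment of $G$ is at least the increment from adding $x_{t_j}$ at $a^{j-1}$. Lemma 2 also makes $G$ concave along each coordinate, so the latter is at least $(x_{t_j}/r_{t_j})(G(a^j)-G(a^{j-1}))$. Adding the remaining coordinates of $x$ cannot decrease $G$. This proves the second inequality in (i).

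Moreover $\rho^Tr=\mathbb E[G(a+r')-G(a)]$. By (8) and monotonicity,

$$T-T^\star-\mathbb EG(a)\le\rho^Tr\le T .\tag{9}$$

*Step 3: Exchanges from the forest.* Fix $t\in O$. For each child $s$ of $t$, put $\alpha_s=\bar y(s,t)$. Call $s$ *heavy* if $2\alpha_s\ge w_s$, and *light* otherwise.

Order the light children $s_1,\dots,s_k$ by nondecreasing $\alpha$. For each $i<k$, form an exchange with $A=\{s_i\}$ and $q=s_i$. It sends $\bar y(s_i,t')$ to each child $t'$ of $s_i$. It sends the remaining $\alpha_{s_i}$ units to the children $t'$ of $s_{i+1}$, at most $\bar y(s_{i+1},t')$ to each. This is possible because

$$\alpha_{s_i}\le\alpha_{s_{i+1}}<w_{s_{i+1}}-\alpha_{s_{i+1}} .$$

By the triangle inequality through $t$ and $s_{i+1}$, this flow costs at most $\gamma_{s_i}+\gamma_{s_{i+1}}$.

Let $m$ be the sum of $\alpha_s$ over the heavy children. If $m>0$, a weighted median splits them into one child $s^\circ$ and two sets $H_1,H_2$ with $\alpha(H_1)\le\alpha(H_2)\le m/2$. If $m=0$, there is no $s^\circ$ and both sets are empty. Form two exchanges with $p=t$:

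- In the first, $q=s^\circ$ sends its own flow $\bar y(s^\circ,\cdot)$, and each $s\in H_1$ sends $w_s$ to $t$.
- In the second, $q=s_k$ sends its own flow $\bar y(s_k,\cdot)$, and each $s\in H_2$ sends $w_s$ to $t$.

Absent vertices and empty exchanges are omitted. In the first exchange, $t$ receives at most $2\alpha(H_1)+\alpha_{s^\circ}\le m$. In the second, it receives at most $m+\alpha_{s_k}$, where $\alpha_{s_k}=0$ if there is no light child. Each amount is at most the flow that $t$ receives from its children under $\bar y$. The flow of each $s\in H_1\cup H_2$ costs at most $2\gamma_s$.

Do this for every $t\in O$, and in each exchange let $B$ be the set of copies that receive flow. No exchange sends more than $r_t$ to a copy $t$. Altogether:

- each $s\in S\setminus O$ is emptied exactly once;
- the flows cost at most $2\sum_s\gamma_s\le2(T+T^\star)$;
- each $t\in O$ occurs at most twice as a parent and at most twice as a child;
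- each $t\in O$ receives at most $2\bar y(S\setminus O,t)\le2r_t$ in total.

For each $t\in O\setminus S$, add exchanges with $A=\emptyset$, $B=\{t\}$ and $p=t$ until $t$ occurs exactly five times. In every exchange, reserve all unused capacity of $B$. The total reserve of each $t\in O\setminus S$ is then at least $5r_t-2r_t=3r_t$. The sum in (iii) is therefore at least

$$f(S\setminus O)-5f(O\setminus S)-4f(O\cap S)-2(T+T^\star)+3\rho^Tr .$$

The first three terms equal $f(S)-5f(O)$. By (9), the whole expression is at least $\Phi-5\Phi^\star-3\,\mathbb EG(a)$.

*Step 4: Making the exchanges simple.* So far a reserve may have large support. In each exchange, redistribute the flow from $q$ to $B\setminus\{p\}$ by filling these copies to capacity in nondecreasing order of $c(q,t)+\rho_t$. Again reserve all unused capacity. This does not decrease $\rho^Tx-\kappa$, and it leaves at most one of these copies partly filled.

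Move each of these copies that now receives no flow into an exchange of its own, with $A=\emptyset$. This changes neither the sum in (iii) nor the number of occurrences of any copy. Every reserve now has at most two nonzero coordinates, which we take as the named copies. The resulting exchanges are simple and satisfy (ii) and (iii). ∎

## Appendix D: Proof of Proposition 2

*Existence of substitutes.* If two survivors request the same copy, neither names it, by (S.3b). Both therefore have hubs, and the levels in (S.3c) are defined.

Suppose that $(e,t)$ loses to $(e',t)$, and let $U=U(q_e,t)$. The level of the winner is no higher, so $U$ contains both hubs. Let $P$ be the pool of $U$ that contains $t$. Let $m$ be the number of requests in $P$, of which $m_e$ come from $e$ and $m_{e'}$ from $e'$. Both entries survived, so

$$m-m_e\le|P|/6,\qquad m_e\le m-m_{e'}\le|P|/6 .$$

Thus $m\le|P|/3$, and at least $2|P|/3$ members of $P$ are not requested.

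Consider any substitute taken from $P$ at a level no higher than that of $(e,t)$. Since the partitions are nested, it serves a request in $P$. At most $2m\le2|P|/3$ such substitutes are needed, so (S.3d) can be completed.

*Feasibility.* A named copy of a survivor is requested by no other entry, and it holds at most its reserve plus its incoming flow. Any other copy requested by a survivor has no reserve and receives flow from only one exchange. By Definition 1, each of these copies $t$ holds at most $r_t$ clients. The two substitutes of a losing request $(e,t)$ have total capacity at least $r_t$, so they can hold its flow. Hence facility $i$ serves at most $w_i+r_i=u_i$ clients.

*Cost.* Moving a client from $s$ to $t$ increases its distance by at most $c(s,t)$. The flow of a losing request $(e,t)$ comes from $q_e$, and its substitutes lie in $U(q_e,t)$. Therefore

$$\Phi'\le\Phi-f\Bigl(\bigcup_{e\in X'}A_e\Bigr)-G(x(X'))+\sum_{e\in X}\kappa(e)+\sum_{(e,t)\text{ loses}}\bigl(4f_t+y_e(q_e,t)\operatorname{diam}U(q_e,t)\bigr).\tag{10}$$

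We bound the expectations of these terms. Put $\theta=\delta L\le\varepsilon$. For a fixed entry and a fixed copy, the expected number of other sampled entries that contain the copy is at most $\theta$.

Fix the partitions. Let $\chi_e$ be the indicator that $e$ would survive if it were sampled. It is a nonincreasing function of the sampling indicators of the other entries. By Markov's inequality, each named copy causes cancellation with probability at most $\theta$, and each pool with probability at most $6\theta$. By (1),

$$\mathbb E\chi_e\ge1-\theta(h+6\Lambda Q)\ge1-\varepsilon .$$

Given that $e$ is sampled, with probability at least $1-2\varepsilon$ it survives and is the only sampled entry containing a given $s\in A_e$. Hence

$$\mathbb E\,f\Bigl(\bigcup_{e\in X'}A_e\Bigr)\ge(1-2\varepsilon)\,\delta\sum_ez_ef(A_e).$$

Let $Y_e$ be as in (4), for any fixed order of the entries. By Lemma 2, $G(x(X'))\ge\sum_{e\in X}\chi_eY_e$. Both $\chi_e$ and $Y_e$ are nonincreasing in the indicators of the other entries, and independent of the indicator of $e$. As in [19], [20], R4 and (4) give

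$$\mathbb E\,G(x(X'))\ge\delta\sum_ez_e\,\mathbb E\chi_e\,\mathbb EY_e\ge(1-\varepsilon)\,\mathbb E\,G(x(X)).$$

These two bounds hold for every choice of the partitions. The subtracted terms in (10) thus have expectation at least $(1-2\varepsilon)R$.

The next term has expectation $C$. Finally, a request $(e,t)$ can lose only if $e$ and another entry containing $t$ are both sampled. This event has probability at most $\delta z_e\theta$, and is independent of the partitions. By R3, the last sum in (10) has expectation at most $\theta\max\{4,\psi\}\,C\le\varepsilon C$. Substituting these bounds in (10) proves the proposition. ∎

## Appendix E: Proof of Theorem 1

*Complexity.* An initial feasible assignment is found by prefix sums, and (S.1) uses R1.

Algorithm 2 has $\operatorname{poly}(\log n,1/\varepsilon)$ rounds, so its list has $n^{O(1/\varepsilon)}$ entries. In each round all templates and outcomes are processed in parallel. Apart from (S.2b), this takes only sorting, prefix sums, and exact arithmetic on rationals of $n^{O(1/\varepsilon)}$ bits, all of which are fast.

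For (S.2b), each value of $G$ is computed by R1, after truncating the capacities at $|J|$. The increments of $G$ lie in $[0,nW]$. By Hoeffding's inequality, the mean of $\operatorname{poly}(n/\varepsilon)$ independent samples is within $1/2$ of $g(x)$, except with probability $2^{-n/\varepsilon}$ or any fixed power of it. Subtracting $1/2$ and taking the positive part gives $\hat g$.

Algorithm 3 uses R1 and R3. Its $\Lambda$ levels are processed in sequence, and within a level the substitutes are allocated by prefix sums. It is therefore fast. Since $\bar\nu=\operatorname{poly}(\log n,1/\varepsilon)$, so is Algorithm 1.

There are $n^{O(1/\varepsilon)}$ randomized subroutine calls in total. By parallel repetition, the probability that any matching or estimate is wrong can be made at most $1/(2n)$. An assignment is replaced only after its successor has been checked for feasibility, so the output is always feasible.

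*Approximation.* Assume that all subroutines succeed. Consider an iteration in which

$$\Phi-5\Phi^\star>200\,\varepsilon\Phi .\tag{11}$$

Proposition 1(c) gives $R\ge\delta\varepsilon\Phi$. Propositions 1(b) and 2 then give

$$\mathbb E[\Phi-\Phi']\ge\varepsilon R-\delta\varepsilon^3\Phi\ge\tfrac12\delta\varepsilon^2\Phi .$$

Since $\Phi-\Phi'\le\Phi$, one run of Algorithm 3 achieves $\Phi'\le(1-\delta\varepsilon^2/4)\Phi$ with probability at least $\delta\varepsilon^2/4$. The probability that all runs in (S.3) fail to do so is at most $1/(2n\bar\nu)$.

Thus, with probability at least $1-1/n$ overall, every iteration satisfying (11) multiplies the cost by at most $1-\delta\varepsilon^2/4$. The initial cost is at most $nW$. If (11) held in all $\bar\nu$ iterations, the final cost would be at most $1$, contradicting A2. Hence (11) fails in some iteration. The cost never increases, so the output has scaled cost at most $5\Phi^\star/(1-200\varepsilon)$.

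By Lemma 1, its approximation factor for the original costs is at most

$$\frac{5(1+2\varepsilon)}{1-200\varepsilon}\le5+1300\,\varepsilon .$$

For $\varepsilon'\in(0,1]$, taking $\varepsilon=1/\lceil1300/\varepsilon'\rceil$ gives the last assertion. ∎
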